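\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Hilb}{{\rm Hilb}_3\,S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Polar spaces and the abelian fibration on the Hilbert cube
of a K3 surface of genus 9}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iliev and Ranestad that the Hilbert
cube of a K3 surface $S=\PP^9\cap LG(3,6)$ with no rational curves of degree
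less than four has an abelian fibration over $\PP^3$, whose fibers are the
Hilbert schemes of twisted cubics on the threefold linear sections through $S$.
The span of the twisted cubic through a subscheme of length three is the
solution space of a system of linear equations, and the rank of this system is
found by a computation with $3\times 3$ matrices. We also identify the general
fiber with the jacobian of the dual plane quartic.
\end{abstract}

\section{Introduction}

{\bf Generalities}.
We work over $\CC$. A {\it fibration} on a projective manifold is a morphism
with connected equidimensional fibers onto a normal projective variety of
smaller, positive dimension. By Matsushita \cite{Mat1}, the general fiber of a
fibration on a hyperk\"ahler manifold is a Lagrangian abelian variety.

Iliev and Ranestad \cite{IR2} found such a fibration on the Hilbert cube of the
general K3 surface of genus $9$. Soon afterwards Markushevich \cite{Mar} and
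Sawon \cite{Sa} used twisted Fourier--Mukai transforms to treat the Hilbert
scheme of $n$ points on any K3 surface of Picard number one and degree
$m^2(2n-2)$, $m\ge2$; the regularity of their map is due to Yoshioka. More
general existence theorems come from stability conditions \cite{BM}, from
deformation theory \cite{Mn}, and from the recent preprints on the SYZ
conjecture \cite{EM}, \cite{OAI}. Here we return to the original example and
give an elementary proof.

\medskip

{\bf The main result}.
Let $\Sigma=LG(3,6)\subset\PP^{13}$ be the Lagrangian Grassmannian, and let
$S=\Sigma\cap\PP^9$ be a smooth surface with no rational curves of degree less
than four. By Mukai \cite{Mu2}, the general K3 surface of genus $9$ is of this
kind. The threefolds $X_h=\Sigma\cap\PP^{10}_h$ through $S$ are parameterized
by a projective space $\PP^3_S$. We prove the main theorem of \cite{IR2}
(Theorem 3.1 there) under the same hypotheses:

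\smallskip
{\it There is a Lagrangian abelian fibration $f:\Hilb\to\PP^3_S$. For every $h$,
the map $C\mapsto C\cap S$ is an isomorphism from the Hilbert scheme of twisted
cubics on $X_h$ onto $f^{-1}(h)$.}

\medskip

{\bf The construction in brief}.
The model is Mukai's fibration on the Hilbert square of a K3 surface of genus
$5$ (see \cite{Mu1} and \cite[\S2]{Sa}). It sends $\xi$ to the pencil of
quadrics that contain the surface and the line $\langle\xi\rangle$. In genus
$9$ we take the quadrics that contain $\Sigma$ and the plane
$\langle\xi\rangle$. The points conjugate to the whole plane with respect to all
of them form a linear space, the {\it polar space} of the plane. It contains
every twisted cubic on $\Sigma$ through $\xi$, and its dimension is at most
three. So it is the span of the cubic, and
$$
f(\xi)=\mbox{the span of $\PP^9$ and the polar space of $\langle\xi\rangle$}.
$$

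The plan of using twisted cubics, and the cubic through three general points
(Lemma \ref{exist}), are taken from \cite{IR2}. The new ingredient is the bound
on the polar space (Lemma \ref{polar}). It replaces three separate arguments of
\cite{IR2}: the exclusion of $4$-secant planes by means of a rank two bundle,
the proof that the cubic is unique, and the study of ramification. We use no
moduli of sheaves and make no assumption on ${\rm Pic}\,S$.

\medskip

{\bf Structure of the paper}.
In Section 2 we show that each $\xi\in\Hilb$ is cut out by a unique twisted
cubic. In Section 3 we check that the fibers of $f$ are connected, which
completes the proof of the main result.

Section 4 is a supplement. It proves Theorem 4.1 of \cite{IR2}: the general
fiber is the jacobian of the plane quartic dual to $X_h$. That result is
obtained in \cite{IR2} from a Sarkisov link, and Kuznetsov and Prokhorov
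\cite[\S9]{KP} describe the same Hilbert scheme through the derived category of
$X_h$. We compute one self-intersection, and then quote the earlier description
of the intermediate jacobian of $X_h$ by Mukai and Iliev.

\section{Polar spaces and twisted cubic curves on $LG(3,6)$}

Let $V$ be a symplectic vector space with basis $e_1,\dots,e_6$, where $e_i$ is
paired with $e_{i+3}$. The variety $\Sigma$ of Lagrangian subspaces of $V$ spans
$\PP(W)$ for a $14$-dimensional subspace $W\subset\wedge^3V$. In Pl\"ucker
coordinates a vector of $W$ is a quadruple $w=(a,Y,Z,b)$, with $a,b\in\CC$ and
$Y,Z$ symmetric $3\times3$ matrices. Write $Y^\#$ for the adjugate of $Y$, and
put
$$
\mu(w)=(Y^\#-aZ,\ \ YZ-ab\,{\bf 1},\ \ Z^\#-bY).
$$
We use two classical facts; see \cite[\S\S2.3--2.4]{IR1}, \cite[\S5]{LM} and
\cite{Bu}.

\smallskip
(A) {\it The $21$ entries of $\mu$ define $\Sigma$ as a scheme, and are a basis
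of the space $I_2$ of quadrics through $\Sigma$. As an $Sp(V)$-module,
$I_2\cong{\mathfrak{sp}}(V)$.} Thus $\mu$ is an equivariant quadratic map
$W\to I_2^*\cong\Sym^2V$.

\smallskip
(B) {\it The group $Sp(V)$ has four orbits in $\PP(W)$: a dense one, and the
orbits of the points $(0,Y,0,0)$ with $Y$ of rank $3$, $2$ and $1$. The last
orbit is $\Sigma$.} The union of the last two is denoted by $\Omega$.

\smallskip
The vector $e_1\wedge e_4\wedge e_3+e_5\wedge e_2\wedge e_3$ represents the
orbit of rank $2$. It has the same weight as $e_3$, so its image under $\mu$ is
a multiple of $e_3^2$. Hence {\it $\mu(w)$ is a square in $\Sym^2V$ for every
$[w]\in\Omega$.}

Let $\mu(w,v)=\mu(w+v)-\mu(w)-\mu(v)$, and define $Y\times Y'$ from $Y^\#$ in
the same way. For $w=(0,Y,0,0)$ and $v=(a',Y',Z',b')$ we have
\begin{equation}\label{dmu}
\mu(w,v)=(Y\times Y',\ YZ',\ -b'Y).
\end{equation}

\begin{definition}
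For a subspace $P\subset W$, let $M(P)\subset I_2^*$ be the span of $\mu(P)$.
Its annihilator consists of the quadrics through $\Sigma\cup\PP(P)$. The
{\it polar space} of $P$ is
$$
N(P)=\{v\in W\ :\ \mu(w,v)\in M(P)\ \mbox{ for all } w\in P\}.
$$
\end{definition}

\begin{lemma}\label{polar}
If $\PP(P)$ is a plane that meets $\Sigma$ in a finite nonempty set, then
$\dim N(P)\le\dim M(P)+1$.
\end{lemma}

\begin{proof}
Since ${\bf 1}\times Y'=({\rm tr}\,Y'){\bf 1}-Y'$ vanishes only for $Y'=0$,
formula (\ref{dmu}) shows that $\mu(w,\cdot)$ has a one-dimensional kernel for
$w=(0,{\bf 1},0,0)$. By (B) and semicontinuity, the kernel has dimension at
most one for every $[w]\notin\Omega$. This proves the lemma if $P$ contains such
a $w$, because $\mu(w,\cdot)$ maps $N(P)$ into $M(P)$.

Suppose now that $\PP(P)\subset\Omega$. Then $\mu|_P$ is a symmetric
$6\times6$ matrix of rank one whose entries are quadratic forms on $P$. They have
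no common factor, since their common zeros in $\PP(P)$ are finite in number. By
unique factorization, $\mu(w)=x(w)^2$ for a linear map $x:P\to V$. The
hypothesis forces $x$ to have rank two. So $\dim M(P)=3$, the plane meets
$\Sigma$ in the single point $p=\PP(\ker x)$, and $\mu(p,P)=0$.

Move $p$ to $(1,0,0,0)$. As $\mu(p,v)=(-Z',-b'{\bf 1},0)$, the space $P$
consists of the vectors $(a,Y,0,0)$ with $Y$ in a pencil of conics, all of rank
exactly two. The members of a pencil of singular conics share a vertex or a
line, and in the first case one of them is a double line. So they share a line,
and after a change of basis in $\langle e_1,e_2,e_3\rangle$ the pencil is
$$
Y=\begin{pmatrix}0&0&s\\0&0&t\\s&t&0\end{pmatrix},
\qquad\mbox{with}\qquad
Y^\#=\begin{pmatrix}-t^2&st&0\\st&-s^2&0\\0&0&0\end{pmatrix}.
$$
The space $M(P)$ is spanned by the triples $(Y^\#,0,0)$. Let $v\in N(P)$. By
(\ref{dmu}), $b'=0$ and $YZ'=0$ for all $s,t$, so $Z'=0$. Moreover the last
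column $(ty'_{12}-sy'_{22},\ sy'_{12}-ty'_{11},\ 0)$ of $Y\times Y'$ vanishes,
so $y'_{11}=y'_{12}=y'_{22}=0$. Only $a',y'_{13},y'_{23},y'_{33}$ remain, and
$\dim N(P)\le4$.
\end{proof}

\begin{remark}
The pencil above is a line that misses the Veronese surface but lies in its
secant cubic. Such lines are not treated in the proof of Proposition 2.10 in the
arXiv version of \cite{IR2}.
\end{remark}

From now on $S=\Sigma\cap\PP(L)$, $\dim L=10$, is a smooth surface with no
rational curves of degree less than four. It is a K3 surface of degree $16$
that spans $\PP(L)=\PP^9$. Since $S$ is cut out by quadrics, it contains no
plane cubic and has no trisecant line. Therefore $S$ contains no curve of degree
less than four, and each $\xi\in\Hilb$ spans a plane $\PP(P_\xi)$ that meets
$\Sigma$ in a finite set.

A point $h$ of $\PP^3_S=\PP(W/L)$ defines a space $\PP^{10}_h\supset\PP^9$ and a
threefold $X_h=\Sigma\cap\PP^{10}_h$.

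\begin{definition}
Let $\cC(X_h)$ be the Hilbert scheme of subschemes of $X_h$ with Hilbert
polynomial $3t+1$. Let $\cC(S)\to\PP^3_S$ be the relative Hilbert scheme with
fibers $\cC(X_h)$.
\end{definition}

A twisted cubic on $\Sigma$ that meets $S$ in length three lies on some $X_h$,
since its span meets $\PP^9$ in a plane. The converse is a standard regularity
argument.

\begin{lemma}\label{curves}
Let $C\in\cC(X_h)$. Then $\xi=C\cap S$ is a Cartier divisor of length three on
$C$, and $C$ spans a $3$-space $\PP(Q)$ with $Q\cap L=P_\xi$. In $\PP(Q)$ the
quadrics through $C$ form a net that defines $C$. This net restricts
isomorphically to the net of conics through $\xi$ in $\PP(P_\xi)$.
\end{lemma}

\begin{proof}
Remove the isolated and embedded points of $C$ to get a curve $C'$. No component
of $C'$ lies on $S$, so $\xi=C'\cap\PP^9$ is a Cartier divisor of length three.
The ideal sheaves in $\PP^{10}_h$ and $\PP^9$ fit into exact sequences
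$$
0\to\cI_{C'}(k-1)\to\cI_{C'}(k)\to\cI_\xi(k)\to0 .
$$
As $\xi$ spans a plane, $H^1(\cI_\xi(k))=0$ for $k\ge1$. Descending induction
on $k$ gives $H^1(\cO_{C'})=H^2(\cI_{C'})=0$. Hence
$$
1\le h^0(\cO_{C'})=\chi(\cO_{C'})\le\chi(\cO_C)=1 .
$$
So $C=C'$ and $H^1(\cI_C)=0$, and the case $k=1$ gives $H^1(\cI_C(1))=0$. Thus
$\cI_C$ is $2$-regular. It follows that $C$ spans a $3$-space, in which it is
defined by $10-7=3$ quadrics. No quadric of this net contains $\PP(P_\xi)$, for
$C$ would then lie in the residual plane.
\end{proof}

\begin{proposition}\label{key}
In this situation $Q=N(P_\xi)$, and $I_2$ maps onto the net of quadrics of $C$.
In particular $C=\Sigma\cap\PP(N(P_\xi))$.
\end{proposition}

\begin{proof}
By Lemma \ref{curves}, a quadric of $I_2$ that vanishes on $P_\xi$ vanishes on
$Q$. Hence $M(Q)=M(P_\xi)$, and so $Q\subset N(P_\xi)$. The space $M(Q)$ is dual
to the image of $I_2$ in the net of $C$. By Lemma \ref{polar},
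$$
4=\dim Q\le\dim N(P_\xi)\le\dim M(Q)+1\le4 ,
$$
and equality holds throughout.
\end{proof}

Two Lagrangian subspaces are transverse when their Pl\"ucker vectors have
nonzero wedge product. This product is a nondegenerate form on $W$, and $L$ is
too large to be isotropic. So a general pair $p,p'\in S$ is transverse, and we
may choose coordinates with $p=(1,0,0,0)$ and $p'=(0,0,0,1)$.

\begin{lemma}\label{exist}
Let $y=(a,Y,Z,b)\in S$ with $ab\ne0$. Then $p+y+p'$ is cut out by a curve of
$\cC(S)$ whose span is
\begin{equation}\label{span}
\langle\, p,\ (0,Y,0,0),\ (0,0,Z,0),\ p'\,\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The equations $\mu=0$ show that $Y,Z\ne0$, and that the twisted cubic
$t\mapsto(a,tY,t^2Z,t^3b)$ lies on $\Sigma$. It passes through $p$, $y$ and
$p'$, so it lies on some $X_h$.
\end{proof}

\begin{proposition}\label{iso}
The map $\sigma:\cC(S)\to\Hilb$, $C\mapsto C\cap S$, is an isomorphism.
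\end{proposition}

\begin{proof}
By Lemma \ref{curves}, $S$ cuts a relative Cartier divisor on the universal
curve, so $\sigma$ is a morphism. It is proper, and dominant by Lemma
\ref{exist}, hence surjective. A proper monomorphism is a closed immersion, and
$\Hilb$ is reduced. So it suffices to check that Proposition \ref{key} recovers
$C$ from $\xi$ in a family over any base $B$.

By $2$-regularity and base change, the spans of $\xi$ and $C$ form subbundles
${\mathcal P}\subset{\mathcal Q}\subset W\otimes\cO_B$, and the two nets form
bundles of rank three. Restriction identifies these two bundles, and
$I_2\otimes\cO_B$ maps onto them, because this is so at each point. The kernel
${\mathcal K}$ depends only on the family $\xi$. So does the polarity map
$$
W\otimes\cO_B\to({\mathcal K}\otimes{\mathcal P})^* .
$$
This map kills ${\mathcal Q}$, and by Proposition \ref{key} it is injective on
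each fiber of $(W\otimes\cO_B)/{\mathcal Q}$. Hence its kernel is
${\mathcal Q}$. Finally, ${\mathcal Q}$ determines the family of curves, as
$\Sigma\cap\PP({\mathcal Q})$, and the map to $\PP^3_S$, as the image of
${\mathcal Q}$ in $W/L$.
\end{proof}

\section{The abelian fibration}

Let $f:\Hilb\to\PP^3_S$ be $\sigma^{-1}$ followed by the projection of $\cC(S)$.
Its fibers are the schemes $\sigma(\cC(X_h))$. It remains to see that they are
nonempty and connected. We use two standard results on hyperk\"ahler manifolds.

\smallskip
(C) (Beauville, Fujiki; see \cite{Be} and \cite[\S1]{Mar}.) {\it One has
$H^2(\Hilb,\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$, where $-\delta$ is the first Chern
class of the bundle with fibers $H^0(\cO_\xi)$, and $2\delta$ is the class of
the divisor of nonreduced subschemes. Let $q$ be the orthogonal sum of the
intersection form of $S$ and the form with $q(\delta)=-4$. Then
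$\beta^6=15\,q(\beta)^3$ for all $\beta\in H^2(\Hilb,\ZZ)$.}

\smallskip
(D) (Matsushita \cite{Mat1}, \cite{Mat2}.) {\it Let $g$ be a morphism with
connected fibers from a projective hyperk\"ahler $2n$-fold onto a normal
projective variety $B$ with $0<\dim B<2n$. Then all fibers of $g$ have pure
dimension $n$, and the general one is a Lagrangian abelian variety.}

\smallskip
Let $H$ be the hyperplane class of $S$, and let $D=c_1(f^*\cO(1))$.

\begin{lemma}\label{class}
We have $D=H-2\delta$, and $\beta^3D^3=6\,(\beta\cdot H)^3$ for all
$\beta\in H^2(S,\ZZ)$.
\end{lemma}

\begin{proof}
Take $p,p'$ as in Lemma \ref{exist}, and put $j(y)=p+y+p'$ for
$y=(a,Y,Z,b)\in S\setminus\{p,p'\}$. Then $j^*$ is the projection of
$H^2(\Hilb,\ZZ)$ onto $H^2(S,\ZZ)$.

If $Z=0$, then $bY=0$ and $ab=0$, so $b=0$ because $y\ne p'$. The line
$\overline{py}$ would then lie on $S$. Hence $Z\ne0$, and likewise $Y\ne0$. The
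space (\ref{span}) therefore has dimension four for every $y$, and by continuity
it is the span of $\sigma^{-1}(j(y))$. It meets $L$ in $\langle p,y,p'\rangle$,
so $f(j(y))$ is the nonzero class of $(0,Y,0,0)$ in $W/L$. This class is linear
in $y$. Thus $j^*D=H$, that is, $D=H-m\delta$ for some $m$.

Since $D^6=0$, we have $q(D)=16-4m^2=0$. Since $D$ is nef and $\delta$ is
negative on the curves contracted by the Hilbert--Chow morphism, $m=2$. For the
last formula, compare the coefficients of $t^3$ in
$(\beta+tD)^6=15\,(q(\beta)+2t\,\beta\cdot H)^3$.
\end{proof}

\begin{theorem}\label{main}
Let $S=\Sigma\cap\PP^9$ be a smooth surface with no rational curves of degree
less than four. Then $f:\Hilb\to\PP^3_S$ is a fibration, and:

\smallskip
(a) For every $h\in\PP^3_S$, the map $C\mapsto C\cap S$ is an isomorphism from
$\cC(X_h)$ onto the fiber $A_h=f^{-1}(h)$.

\smallskip
(b) For general $h$, the fiber $A_h$ is an abelian threefold, Lagrangian in
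$\Hilb$.
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{iso}. By the Lefschetz theorem
$H_2(S,\ZZ)\to H_2(\Sigma,\ZZ)$ is onto. As $\Sigma$ contains a line, there is a
class $\beta\in H^2(S,\ZZ)$ with $\beta\cdot H=1$. Then $\beta^3D^3=6$. In
particular $D^3\ne0$, so $f$ is surjective.

Let $\Hilb\to B\to\PP^3_S$ be the Stein factorization, and let $d$ be the degree
of the second map. By (D), the general fiber of $f$ consists of $d$ homologous
Lagrangian abelian threefolds. If $A$ is one of them, then $6=d\int_A\beta^3$.
But $H^*(A,\ZZ)$ is an exterior algebra on $H^1(A,\ZZ)$, so the cube of a class
of degree two is divisible by $3!$. Hence $d=1$ and $B=\PP^3_S$, and (D) applies
to $f$ itself.
\end{proof}

\section{The general fiber and the dual plane quartic}

The dual variety of $\Sigma$ is a quartic hypersurface $F^*\subset\PP(W^*)$. For
a threefold $X=\Sigma\cap\PP^{10}$, the hyperplanes through $X$ form a plane
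$X^\perp$. The {\it dual plane quartic} of $X$ is $F_X=X^\perp\cap F^*$.

\begin{theorem}\label{jac}
For $S$ as in Theorem \ref{main} and general $h$, the fiber $A_h$ is isomorphic
to the jacobian of $F_{X_h}$.
\end{theorem}

We pass through the intermediate jacobian $J(X)$, which is known:

\begin{proposition}[Mukai, Iliev]\label{MI}
If $X=\Sigma\cap\PP^{10}$ is a smooth threefold, then $F_X$ is smooth, and
$J(X)\cong J(F_X)$ as principally polarized abelian varieties.
\end{proposition}

\begin{proof}
For general $X$ this is \cite[Corollary 9.7]{Mu3} together with
\cite[Theorem 6.5]{Il}. The isomorphism extends to all smooth $X$ by continuity,
once we know that $F_X$ is smooth.

Identify $W^*$ with $W$ by the wedge product. Then ${\rm Sing}\,F^*=\Omega$ has
dimension $9$, and it meets the $\PP^6$ of hyperplanes tangent to $\Sigma$ at a
given point in a hypersurface \cite[\S2.4]{IR1}. So a hyperplane in $\Omega$ is
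tangent to $\Sigma$ along a set of dimension at least $6+5-9=2$. If such a
hyperplane contained $X$, this set would meet $X$. If $X^\perp$ were tangent to
$F^*$ at a smooth point, the point of contact of the corresponding hyperplane
would lie on $X$, by biduality. In both cases $X$ would be singular.
\end{proof}

Fix a general $h$, and write $X=X_h$ and $A=A_h=\cC(X)$. The threefold $X$ is
smooth outside $S$ by Bertini's theorem, and along $S$ because $S$ is a smooth
Cartier divisor. We write $H=-K_X$ also for its hyperplane class. Let
$\Gamma\subset A\times X$ be the universal curve, let
$\gamma\in H^4(A\times X,\ZZ)$ be its class, and let $\pi$ be the projection to
$A$. Following the idea of Clemens and Griffiths \cite{CG}, we study the
Abel--Jacobi map through the incidence of the curves.

\begin{lemma}\label{self}
$\pi_*(\gamma^2)=\delta|_A$.
\end{lemma}

\begin{proof}
Let $I\subset\cO_X$ be the ideal of a curve $C\in A$. As $C$ is
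Cohen--Macaulay, $I$ has local projective dimension at most one. So
${\mathcal E}xt^1(I,I)={\mathcal E}xt^1(I,\cO_X)\otimes I$, and this sheaf maps
to zero in the $\cO_C$-module ${\mathcal E}xt^1(I,\cO_X)$. Since
${\mathcal H}om(I,\cO_X)=\cO_X$ and $H^1(\cO_X)=0$, the map
$\Ext^1(I,I)\to\Ext^1(I,\cO_X)$ is zero too. Therefore
$$
\Hom(I,I)=\CC,\qquad \Ext^1(I,I)=\Hom(I,\cO_C)=T_CA .
$$
Serre duality gives $\Ext^3(I,I)=0$ and
$$
\chi(I,I)=\chi(\cO_X)-\chi(\cO_C)+\chi(\cO_C(-1))=-2 .
$$
As $\dim T_CA=3$, it follows that $\Ext^2(I,I)=0$.

For a class $E$ in the $K$-group of $A\times X$, put $\lambda(E)=c_1(R\pi_*E)$.
By the above and base change,
$\lambda(\cI_\Gamma^\vee\cdot\cI_\Gamma)=-c_1(T_A)=0$. Since
$R\pi_*\cO_\Gamma=\cO_A$, we have $\lambda(\cO_\Gamma)=0$. Relative duality and
the sequences $0\to\cO_C(-S)\to\cO_C\to\cO_\xi\to0$ give
$\lambda(\cO_\Gamma^\vee)=\lambda(\cO_\Gamma(-S))=\delta|_A$. Expanding
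$\cI_\Gamma=1-\cO_\Gamma$, we obtain
$$
\lambda(\cO_\Gamma^\vee\cdot\cO_\Gamma)=\delta|_A .
$$
The Chern character of $\cO_\Gamma^\vee\cdot\cO_\Gamma$ begins with $\gamma^2$.
So the left side equals $\pi_*(\gamma^2)$ by Grothendieck--Riemann--Roch.
\end{proof}

\begin{proposition}\label{AJ}
The Abel--Jacobi map $A\to J(X)$ is an isomorphism.
\end{proposition}

\begin{proof}
By the Lefschetz theorem, $H^1(X,\ZZ)=0$, $H^2(X,\ZZ)=\ZZ H$, and
$H^4(X,\ZZ)=\ZZ\ell$ with $H\cdot\ell=1$. The group $H^3(X,\ZZ)$ is free, and
has rank six by Proposition \ref{MI}. Choose a basis $u_1,\dots,u_6$ of
$H^1(A,\ZZ)$, and write the K\"unneth decomposition
$$
\gamma=1\otimes3\ell+\sum_iu_i\otimes\varphi_i+\eta\otimes H+\nu\otimes1 .
$$
The classes $\varphi_i\in H^3(X,\ZZ)$ generate the image of $H_1(A,\ZZ)$ under
the Abel--Jacobi map. We must show that they form a basis.

The class $\gamma\cdot H$ is that of the universal subscheme in $A\times S$, so
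$H|_A=\pi_*(\gamma\cdot H^2)=16\,\eta$. Since $D|_A=0$ and $[A]=D^3$, Lemma
\ref{class} gives $\delta|_A=8\,\eta$ and $\int_A\eta^3=6$. Lemma \ref{self} now
reads
$$
8\,\eta=\pi_*(\gamma^2)
=6\,\eta-2\sum_{i<j}(\varphi_i\cdot\varphi_j)\,u_iu_j .
$$
So $\eta=-\sum_{i<j}(\varphi_i\cdot\varphi_j)u_iu_j$, and $\int_A\eta^3=6$ says
that the matrix $(\varphi_i\cdot\varphi_j)$ has Pfaffian $\pm1$. The $\varphi_i$
therefore span a unimodular sublattice of rank six, which must be all of
$H^3(X,\ZZ)$.
\end{proof}

Theorem \ref{jac} follows from Propositions \ref{MI} and \ref{AJ}. The resulting
principal polarization on $A_h$ is an instance of a general theorem of Wieneck
\cite{Wi}.

\noindent
Section and theorem numbers refer to the arXiv versions where these are listed.

\end{document}
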